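\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{claim}{Claim}

\title{Tuza's conjecture reduces to perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau(G)$ be the least number of edges that meet all triangles of a graph~$G$, and let $\nu(G)$ be the largest number of edge-disjoint triangles in~$G$. Tuza's Conjecture (1981) states that $\tau(G)\le 2\,\nu(G)$. We prove that it is equivalent to its special case for perfect graphs. In fact, for all $c$ and $\ell$, the inequality $\tau\le c\,\nu$ holds for every graph as soon as it holds for the $\ell$-connected perfect graphs that have no hole of length at least~$5$ and admit a tree decomposition in which each bag is the union of two cliques. We obtain the same reduction for graphs with no hole shorter than any prescribed length. For chordal graphs, we show that no connectivity assumption allows a constant smaller than~$2$.
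\end{abstract}

\section{Introduction}

Graphs are finite and simple. A set of edges of a graph $G$ is a \emph{triangle transversal} if it contains an edge of each triangle of~$G$, and a set of triangles is a \emph{triangle packing} if no two of them share an edge. We write $\tau(G)$ for the smallest size of a triangle transversal and $\nu(G)$ for the largest size of a triangle packing. The edges of a maximum packing form a transversal, so $\tau(G)\le 3\,\nu(G)$. Tuza~\cite{Tuza81} proposed that two edges per triangle are enough.

\begin{conjecture}[Tuza, 1981]\label{conj:tuza}
Every graph $G$ satisfies $\tau(G)\le 2\,\nu(G)$.
\end{conjecture}

Haxell~\cite{Haxell99} lowered the constant $3$ to $66/23$. It was recently lowered again by Yi~\cite{Yi26}, by Wang~\cite{Wang26}, and by Nguyen~\cite{Nguyen26}, who reached $8/3$. The constant~$2$ is known for planar graphs~\cite{Tuza90}, for $4$-colorable graphs~\cite{ABT12}, and for graphs with maximum average degree less than~$7$~\cite{Puleo15}. Botler, Fernandes, and Guti\'errez~\cite{BFG21} established it for graphs with treewidth at most~$6$, and hence for $K_8$-free chordal graphs. Their work was followed by results on other classes of perfect graphs: threshold graphs~\cite{Bonamy22}, some co-chain graphs~\cite{Bonamy22,CG22}, and dense split graphs~\cite{CG24}.

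Here we ask how far this line of work can go before it meets the full conjecture, and we prove three results. The main one is that \emph{Tuza's Conjecture for perfect graphs implies Tuza's Conjecture for all graphs}, and the same is true with any constant in place of~$2$ (Theorem~\ref{thm:perfect} and Corollary~\ref{cor:perfect}). The perfect graphs that we need are close to chordal. A chordal graph is built by repeatedly adding a vertex whose neighbors lie in a clique. We allow each step to add a clique in place of a single vertex. The resulting graphs have holes (induced cycles of length at least~$4$) only of length~$4$, and they have tree decompositions in which each bag is covered by two cliques. By a theorem of Liu and Zeng~\cite{LZ26} on graphs with nearly $n^2/4$ or more edges, every sufficiently large graph covered by two cliques satisfies the conjecture. So the whole difficulty of the problem appears when such graphs are glued along cliques.

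Our second result relaxes chordality in the opposite way. For every $L$, the conjecture is equivalent to its restriction to graphs with no hole of length at most~$L$ (Theorem~\ref{thm:holes}). Thus it is equivalent to its restriction to any class that contains the chordal graphs and is defined by finitely many forbidden induced subgraphs.

The third result concerns chordal graphs themselves. The ratio $\tau/\nu$ equals $2$ for $K_4$ and $K_5$, but it tends to $3/2$ for large complete graphs, and it is at most $9/5+o(1)$ for large $3$-trees~\cite{BFG21}. One could therefore expect a constant below $2$ for chordal graphs without small separators. We show that, for every $\ell$, there are $\ell$-connected chordal graphs whose ratio exceeds any given number smaller than~$2$ (Theorem~\ref{thm:chordal}). Baron and Kahn~\cite{BK16} proved a result of this kind for dense graphs. We do not settle Conjecture~\ref{conj:tuza}, nor its chordal case.

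The idea behind the reductions is as follows. Adding edges to a counterexample $G$ can make it perfect, but may increase~$\nu$. We therefore take many edge-disjoint copies of~$G$ that overlap in \emph{nonadjacent} pairs, so that each added edge serves many copies and the total number of added edges is negligible. Induced copies that overlap in nonedges appear in the packings of Frankl and F\"uredi~\cite{FF87} and of Alon, Moitra, and Sudakov~\cite{AMS13}. Our induction over color classes is modeled on the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR81}, and the second result uses groups constructed by Otto~\cite{Otto12}. A different equivalent form of the conjecture, obtained by adding a large complete bipartite component, was observed in~\cite{LZ26}.

Section~\ref{sec:models} contains the notation and two auxiliary lemmas. Perfect graphs, graphs without short holes, and chordal graphs are the subjects of Sections~\ref{sec:perfect},~\ref{sec:holes}, and~\ref{sec:chordal}. We close with some remarks in Section~\ref{sec:remarks}.

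\section{Multiples and models}\label{sec:models}

We follow~\cite{Diestel} for standard terminology and for basic facts on chordal graphs and tree decompositions. We write $[k]=\{1,\dots,k\}$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. The graph $H\vee K_\ell$ is obtained from $H$ by adding $\ell$ vertices adjacent to each other and to all vertices of~$H$. If $H$ has at least one vertex, then $H\vee K_\ell$ is $\ell$-connected, and it has the same holes as~$H$. Throughout, $G$ has at least one vertex and $\ell$ is a positive integer.

A \emph{copy} of $G$ in a graph $M$ is an isomorphism from $G$ onto an induced subgraph of~$M$. We say that the vertices, edges, and triangles of this subgraph \emph{lie in} the copy.

\begin{definition}
Let $N\ge1$. An \emph{$N$-multiple} of $G$ is a graph $M$ together with a list $\varphi_1,\dots,\varphi_N$ of copies of $G$ in $M$ such that
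\begin{enumerate}[label={\rm (M\arabic*)}]
\item every edge of $M$ lies in $\varphi_i$ for exactly one index $i$; and
\item every triangle of $M$ lies in $\varphi_i$ for some index $i$.
\end{enumerate}
\end{definition}

By the copies of a multiple we always mean those in its list.

\begin{lemma}\label{lem:multiple}
Let $F$ be an $N$-multiple of $G$.
\begin{enumerate}[label={\rm (\alph*)}]
\item We have $\tau(F)=N\tau(G)$ and $\nu(F)=N\nu(G)$.
\item Every $N'$-multiple $M$ of $F$ is an $NN'$-multiple of $G$, whose copies are the compositions of a copy of $G$ in $F$ with a copy of $F$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The copies partition both the edges and the triangles of~$F$, so transversals and packings are chosen separately in each copy. This proves~(a). An edge of $M$ lies in exactly one copy of~$F$, and in exactly one of the copies of $G$ that come from it. A triangle of $M$ lies in a copy of~$F$, and hence in a copy of~$G$. This proves~(b).
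\end{proof}

\begin{definition}
Let $\eps>0$. An \emph{$\eps$-model} of $G$ with \emph{multiplicity} $N$ is a pair $(H,M)$, where $M$ is an $N$-multiple of $G$ and a spanning subgraph of $H$, and
\[
|V(H)|+|E(H)\setminus E(M)|\le \eps N .
\]
The edges in $E(H)\setminus E(M)$ are called \emph{extra}. The model is \emph{full} if the vertex set of each of the $N$ copies is a clique of $H$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $\eps>0$ and $\delta=\eps/(1+\ell+\ell^2)$. If $(H,M)$ is a $\delta$-model of $G$ with multiplicity~$N$, then $H'=H\vee K_\ell$ satisfies
\[
\tau(G)\le \frac{\tau(H')}{N}\le \tau(G)+\eps
\qquad\text{and}\qquad
\nu(G)\le \frac{\nu(H')}{N}\le \nu(G)+\eps .
\]
\end{lemma}

\begin{proof}
Since $1\le |V(H)|\le\delta N$, the number of edges of $H'$ outside $M$ is at most $\delta N+\ell\,|V(H)|+\ell^2\le \eps N$. Adding an edge to a graph increases each of $\tau$ and $\nu$ by $0$ or~$1$. Now apply Lemma~\ref{lem:multiple}(a).
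\end{proof}

\section{Perfect graphs}\label{sec:perfect}

In this section we show that every graph has perfect $\eps$-models. They belong to the following class.

\begin{definition}
Let $K$ be a clique of a graph. To \emph{attach a clique to $K$} is to add a set $Z$ of new, pairwise adjacent vertices, together with an arbitrary set of edges between $Z$ and $K$. A graph is \emph{stacked} if it can be obtained from a complete graph by a sequence of such operations.
\end{definition}

\begin{proposition}\label{prop:stacked}
If $H$ is stacked, then
\begin{enumerate}[label={\rm (\alph*)}]
\item $H$ is perfect;
\item every hole of $H$ has length $4$;
\item $H$ has a tree decomposition in which each bag is the union of two cliques; and
\item $H\vee K_\ell$ is stacked.
\end{enumerate}
\end{proposition}

\begin{proof}
All four statements hold for complete graphs. Suppose that they hold for $H_0$, and that $H$ is obtained from $H_0$ by attaching $Z$ to~$K$. The graph $H_1=H[K\cup Z]$ is the complement of a bipartite graph, so it is perfect by K\H{o}nig's Theorem.

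For (a), let $J$ be an induced subgraph of $H$, and color each of $J\cap H_0$ and $J\cap H_1$ properly with $\omega(J)$ colors. Both colorings are injective on $V(J)\cap K$, so they agree there after a permutation of the colors. Their union is a proper coloring of~$J$.

For (b), a cycle that meets both $Z$ and $V(H_0)\setminus K$ contains two nonconsecutive vertices of~$K$, and so has a chord. Thus every hole lies in $H_0$ or in~$H_1$. A hole of $H_1$ has at most two vertices in each of $K$ and~$Z$.

For (c), the clique $K$ is contained in a bag of the decomposition of~$H_0$, and we add a leaf with bag $K\cup Z$ next to that bag. For (d), attach $Z$ to the clique $K\cup V(K_\ell)$ of $H_0\vee K_\ell$.
\end{proof}

The next lemma prepares one color class of $G$ to be attached as a clique. It gives a multiple in which this class is small, and in which the nonedges leaving it are shared by many copies.

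\begin{lemma}\label{lem:compress}
Let $Z$ be an independent set of $G$ and let $\eps>0$. For some $N$, there are an $N$-multiple $F$ of $G$ and a homomorphism $\pi\colon F\to G$ such that
\[
|Z'|^2+|P|\le\eps N,
\]
where $Z'=\pi^{-1}(Z)$, and $P$ is the set of nonadjacent pairs $\{z,b\}$ of $F$, with $z\in Z'$ and $b\notin Z'$, whose two vertices lie in a common copy of $G$.
\end{lemma}

\begin{proof}
Let $D$ be the set of nonadjacent pairs $\{z,b\}$ of $G$ with $z\in Z$ and $b\notin Z$, and let $I=D\cup\{Z\}$. Every member of $I$ is an independent set of~$G$. Let $t$ and $s$ be positive integers, to be chosen later. Let $\Omega$ be the set of functions $x$ on $I$ such that $x(f)\in[t]$ for every $f\in D$, and $x(Z)\in[s]$. Put $N=|\Omega|=s\,t^{|D|}$.

For $v\in V(G)$ and $x\in\Omega$, let
\[
I_v=\{S\in I\colon v\notin S\}
\qquad\text{and}\qquad
\varphi_x(v)=\big(v,\;x|_{I_v}\big).
\]
The vertices of $F$ are the pairs $\varphi_x(v)$, and its edges are the pairs $\varphi_x(u)\varphi_x(v)$ with $x\in\Omega$ and $uv\in E(G)$. The projection $\pi$ to the first coordinate is a homomorphism from $F$ to~$G$. It follows that each $\varphi_x$ is an isomorphism onto an induced subgraph, that is, a copy of~$G$.

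If $uv\in E(G)$, then no member of $I$ contains both $u$ and $v$, so $I_u\cup I_v=I$. Hence the edge $\varphi_x(u)\varphi_x(v)$ determines~$x$, which proves~(M1). Now let $(u,\alpha)$, $(v,\beta)$, $(w,\gamma)$ form a triangle of~$F$. Any two of the functions $\alpha$, $\beta$, $\gamma$ have a common extension, so they agree wherever both are defined. Therefore all three have a common extension $x\in\Omega$, and the triangle lies in~$\varphi_x$. This proves~(M2).

If $f=\{z,b\}\in D$, then $f\notin I_z\cup I_b$, so the pair $\{\varphi_x(z),\varphi_x(b)\}$ does not depend on $x(f)$. Every pair in $P$ has this form, and thus $|P|\le |D|\,N/t$. If $z\in Z$, then $\varphi_x(z)$ does not depend on $x(Z)$, and thus $|Z'|\le |Z|\,t^{|D|}$. Consequently
\[
\frac{|Z'|^2+|P|}{N}\le \frac{|Z|^2\,t^{|D|}}{s}+\frac{|D|}{t}.
\]
This is at most $\eps$ if we choose first $t$ and then $s$ large enough.
\end{proof}

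The graph $F-Z'$ may be far larger than $G$, but it needs no more colors than $G-Z$. This allows an induction on the chromatic number.

\begin{lemma}\label{lem:main}
For every graph $G$ and every $\eps>0$, there is a full $\eps$-model $(H,M)$ of $G$ in which $H$ is stacked.
\end{lemma}

\begin{proof}
We use induction on $\chi(G)$, for all $G$ and $\eps$ at once. If $\chi(G)=1$, then $G$ has no edges. Let $M=G$, list the identity map $N$ times, and let $H$ be the complete graph on~$V(G)$. For large $N$, this is a full $\eps$-model.

Suppose that $\chi(G)=k\ge2$, and let $Z$ be a color class of a proper $k$-coloring. Apply Lemma~\ref{lem:compress} with $\eps/2$ to obtain an $N_1$-multiple $F$ of $G$, and sets $Z'$ and $P$, such that
\begin{equation}\label{eq:one}
|Z'|^2+|P|\le \frac{\eps N_1}{2}.
\end{equation}
The set $Z'$ is independent in $F$, and the graph $B=F-Z'$ has a homomorphism to $G-Z$. So $\chi(B)\le k-1$. By the induction hypothesis, applied to $B$ and $\eps/2$, there is a full model $(H_0,M_0)$ of~$B$, with copies $\psi_1,\dots,\psi_{N_2}$, such that $H_0$ is stacked and
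\begin{equation}\label{eq:two}
|V(H_0)|+|E(H_0)\setminus E(M_0)|\le \frac{\eps N_2}{2}.
\end{equation}
Let $K_j=\psi_j(V(B))$. As the model is full, each $K_j$ is a clique of~$H_0$.

Take pairwise disjoint sets $Z_1,\dots,Z_{N_2}$ of new vertices, each of size $|Z'|$, and extend $\psi_j$ to $V(F)$ by a bijection from $Z'$ to~$Z_j$. Let $M$ be obtained from $M_0$ by adding these vertices and, for every~$j$, the edges $\psi_j(z)\psi_j(b)$ with $z\in Z'$ and $zb\in E(F)$.

\begin{claim}\label{claim:multiple}
The graph $M$, with the extended maps $\psi_j$, is an $N_2$-multiple of $F$.
\end{claim}

\begin{proof}
No edge was added inside $V(M_0)$ or inside $Z_j$, so each $\psi_j$ is a copy of~$F$. An edge of $M_0$ still lies in exactly one copy, and an edge with an end in $Z_j$ lies in $\psi_j$ and in no other copy. A triangle of $M_0$ lies in a copy of~$B$. Any other triangle has a vertex in some~$Z_j$. Its other two vertices are then in~$K_j$, and so it lies in~$\psi_j$, because copies are induced.
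\end{proof}

By Claim~\ref{claim:multiple} and Lemma~\ref{lem:multiple}(b), $M$ is an $N_1N_2$-multiple of~$G$. Let $H$ be obtained from $H_0$ by attaching, for each $j$ in turn, the clique $Z_j$ to~$K_j$, where for $z\in Z'$ and $b\in V(B)$ we join $\psi_j(z)$ to $\psi_j(b)$ if and only if $\{z,b\}\in E(F)\cup P$. Then $H$ is stacked and $M$ is a spanning subgraph of~$H$.

To see that $(H,M)$ is full, let $u$ and $v$ be distinct vertices of $F$ that lie in a common copy of~$G$, and let $j\in[N_2]$. If both are in~$Z'$, or both are in~$B$, then $\psi_j(u)$ and $\psi_j(v)$ are adjacent in~$H$, since $Z_j$ and $K_j$ are cliques. Otherwise $\{u,v\}\in E(F)\cup P$, and again they are adjacent.

Finally, the $j$th attachment adds $|Z'|$ vertices and $\binom{|Z'|}{2}+|P|$ extra edges, which is at most $|Z'|^2+|P|$ in total. By~\eqref{eq:one} and~\eqref{eq:two},
\[
|V(H)|+|E(H)\setminus E(M)|\le \frac{\eps N_2}{2}+N_2\cdot\frac{\eps N_1}{2}\le \eps N_1N_2 . \qedhere
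\]
\end{proof}

Lemmas~\ref{lem:main} and~\ref{lem:transfer}, together with Proposition~\ref{prop:stacked}(d), give our main theorem.

\begin{theorem}\label{thm:perfect}
For every graph $G$, every $\ell$, and every $\eps>0$, there are a positive integer $N$ and an $\ell$-connected stacked graph $H$ such that
\[
\tau(G)\le \frac{\tau(H)}{N}\le \tau(G)+\eps
\qquad\text{and}\qquad
\nu(G)\le \frac{\nu(H)}{N}\le \nu(G)+\eps .
\]
\end{theorem}

\begin{corollary}\label{cor:perfect}
For every real $c\ge1$ and every $\ell$, the following statements are equivalent:
\begin{enumerate}[label={\rm (\alph*)}]
\item $\tau(G)\le c\,\nu(G)$ for every graph $G$;
\item $\tau(H)\le c\,\nu(H)$ for every perfect graph $H$;
\item $\tau(H)\le c\,\nu(H)$ for every $\ell$-connected perfect graph $H$ that has no hole of length at least~$5$ and has a tree decomposition in which each bag is the union of two cliques.
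\end{enumerate}
In particular, Tuza's Conjecture is true if and only if it is true for perfect graphs.
\end{corollary}

\begin{proof}
Only the implication from (c) to (a) needs an argument. Given $G$ and $\eps>0$, take $H$ and $N$ from Theorem~\ref{thm:perfect}. By Proposition~\ref{prop:stacked}, statement~(c) applies to~$H$. Hence
\[
\tau(G)\le\frac{\tau(H)}{N}\le \frac{c\,\nu(H)}{N}\le c\,\nu(G)+c\,\eps ,
\]
and we let $\eps$ tend to~$0$.
\end{proof}

Applying the corollary to every $c>2$, we see that an asymptotic result would already be enough. If perfect graphs satisfy $\tau\le(2+o(1))\,\nu$ as their connectivity tends to infinity, then Conjecture~\ref{conj:tuza} holds exactly for all graphs.

\section{Graphs without short holes}\label{sec:holes}

We now construct models in which every hole is long. The product $\Omega$ of Lemma~\ref{lem:compress} is replaced by a suitable finite group, in the way that Otto~\cite{Otto12} uses such groups to build hypergraph covers without short chordless cycles.

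Let $\Gamma$ be a group generated by a set $S$ of involutions. For $\alpha\subseteq S$, let $\Gamma_\alpha$ be the subgroup generated by~$\alpha$. A \emph{coset cycle} of length $n\ge2$ is a sequence $(g_i,\alpha_i)_{i\in\mathbb Z_n}$, with $g_i\in\Gamma$ and $\alpha_i\subseteq S$, such that for every~$i$
\[
g_{i+1}\in g_i\Gamma_{\alpha_i}
\qquad\text{and}\qquad
g_i\Gamma_{\alpha_{i-1}\cap\alpha_i}\cap g_{i+1}\Gamma_{\alpha_i\cap\alpha_{i+1}}=\emptyset .
\]

\begin{theorem}[Otto~\cite{Otto12}]\label{thm:otto}
For all positive integers $m$ and $L$, there is a finite group, generated by a set of $m$ distinct involutions, that has no coset cycle of length $n$ with $2\le n\le L$.
\end{theorem}

\begin{lemma}\label{lem:holes}
For every graph $G$, every $L\ge4$, and every $\eps>0$, there is an $\eps$-model $(H,M)$ of $G$ in which $H$ has no hole of length at most $L$.
\end{lemma}

\begin{proof}
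Let $I$ be the family of independent sets of $G$ of size $1$ or~$2$, and let $t\ge |I|/\eps$ be an integer. Take a group $\Gamma$ as in Theorem~\ref{thm:otto}, with generators indexed by $I\times[t]$, and put $N=|\Gamma|$. For $v\in V(G)$, let $\alpha(v)$ be the set of generators whose index $(f,i)$ satisfies $v\in f$. For $g\in\Gamma$, let
\[
\varphi_g(v)=\big(v,\;g\Gamma_{\alpha(v)}\big).
\]
These pairs are the vertices of both $H$ and~$M$. For every $g\in\Gamma$, we join $\varphi_g(u)$ to $\varphi_g(v)$ in $H$ whenever $u\ne v$, and in $M$ whenever $uv\in E(G)$. The first coordinate is a homomorphism from $M$ to~$G$, so each $\varphi_g$ is a copy of $G$ in~$M$. Its vertex set is a clique of~$H$.

If $uv\in E(G)$, then $\alpha(u)\cap\alpha(v)=\emptyset$. So if $g\ne h$ and the maps $\varphi_g$ and $\varphi_h$ agreed on both $u$ and~$v$, then $(g,\alpha(u)),(h,\alpha(v))$ would be a coset cycle of length~$2$. This proves~(M1).

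Let $(x_i)_{i\in\mathbb Z_n}$ be a cycle of $H$ with $3\le n\le L$. Write $x_i=(v_i,C_i)$ and $\alpha_i=\alpha(v_i)$. Since $x_{i-1}x_i$ is an edge, we can choose $g_i\in C_{i-1}\cap C_i$. Then $g_{i+1}\in C_i=g_i\Gamma_{\alpha_i}$. The sequence $(g_i,\alpha_i)$ is not a coset cycle, so for some $i$ there is an element
\[
h\in g_i\Gamma_{\alpha_{i-1}\cap\alpha_i}\cap g_{i+1}\Gamma_{\alpha_i\cap\alpha_{i+1}}\subseteq C_{i-1}\cap C_i\cap C_{i+1}.
\]
Thus $x_{i-1}$, $x_i$, and $x_{i+1}$ all lie in~$\varphi_h$. For $n=3$ this proves~(M2), and for $n\ge4$ it shows that the cycle has the chord $x_{i-1}x_{i+1}$.

Every vertex and every extra edge of $H$ has the form $\varphi_g(f)$ with $f\in I$. This set does not change when $g$ is multiplied on the right by one of the $t$ generators with index in $\{f\}\times[t]$. So each $f\in I$ has at most $N/t$ distinct images, and $|V(H)|+|E(H)\setminus E(M)|\le |I|\,N/t\le\eps N$.
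\end{proof}

\begin{theorem}\label{thm:holes}
Let $c\ge1$, $L\ge4$, and $\ell$ be given. If $\tau(H)\le c\,\nu(H)$ for every $\ell$-connected graph $H$ with no hole of length at most $L$, then $\tau(G)\le c\,\nu(G)$ for every graph $G$.
\end{theorem}

\begin{proof}
Let $\eps>0$. By Lemmas~\ref{lem:holes} and~\ref{lem:transfer}, there are an integer $N\ge1$ and an $\ell$-connected graph $H'$, with no hole of length at most~$L$, such that $\tau(H')\ge N\tau(G)$ and $\nu(H')\le N(\nu(G)+\eps)$. Hence $\tau(G)\le c\,\nu(G)+c\,\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{corollary}
Let $\mathcal F$ be a finite family of graphs, none of which is chordal. Tuza's Conjecture is true if and only if it is true for the graphs with no induced subgraph in $\mathcal F$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:holes} with $L$ at least the order of every graph in~$\mathcal F$.
\end{proof}

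\section{Chordal graphs}\label{sec:chordal}

Chordal $\eps$-models do not always exist, as we prove in Section~\ref{sec:limit}. Chordal graphs can nevertheless imitate an arbitrary graph if $\nu(G)$ is replaced by its fractional version. A \emph{fractional triangle transversal} of $G$ gives nonnegative weights to the edges so that each triangle has total weight at least~$1$. Let $\tau^*(G)$ be its minimum total weight, and note that $\nu(G)\le\tau^*(G)$. Krivelevich~\cite{Krivelevich95} proved that $\tau(G)\le2\,\tau^*(G)$ for every graph~$G$. The next lemma shows that the chordal case of Tuza's Conjecture contains his theorem.

\begin{lemma}\label{lem:chordal}
For every graph $G$, every $\ell$, and every $\eps>0$, there are a positive integer $N$ and an $\ell$-connected chordal graph $H$ such that $\tau(H)\ge N\tau(G)$ and $\nu(H)\le N(\tau^*(G)+\eps)$.
\end{lemma}

\begin{proof}
Let $V(G)=[k]$, and fix an integer $t\ge2$ with $(k^2+k\ell+\ell^2)/t\le\eps$. Put $d_1=1$ and $d_{j+1}=j(d_j+1)$. Let $s_k=1$ and $s_{j-1}=t^{d_j}s_j$ for $j\in[k]$, and put $N=s_0s_1$. Note that $s_{j-1}\ge t\,s_j$ and $N\ge t$.

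We build a rooted tree with levels $1,\dots,k$, and a graph $H_0$ along with it. Each node of level $j$ carries a tuple $(A_1,\dots,A_j)$ of disjoint vertex sets whose union is a clique, where $|A_j|=s_j$ and, for $i<j$,
\begin{equation}\label{eq:sizes}
|A_i|=\begin{cases} s_{j-1} &\text{if } ij\in E(G),\\ s_{j-1}/t &\text{otherwise.}\end{cases}
\end{equation}
The vertices in $A_i$ have \emph{type}~$i$. The root has level~$1$ and carries a new clique $A_1$ of size~$s_1$.

Consider a node of level $j<k$. The size of each of its sets $A_i$ is a power of $t$ between $s_j$ and~$s_{j-1}$. Partition $A_i$ into blocks of size $s_j$ if $i$ is adjacent to $j+1$ in~$G$, and into blocks of size $s_j/t$ otherwise. The number of ways to choose one block $B_i\subseteq A_i$ for every $i\in[j]$ is a power of~$t$, and it is at most $t^{j(d_j+1)}=t^{d_{j+1}}$. So it divides
\[
q_j=\frac{s_{j-1}}{s_{j+1}}=t^{d_j+d_{j+1}}.
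\]
Give the node $q_j$ successors, the same number for each choice $(B_1,\dots,B_j)$. For each successor, create a new clique $A_{j+1}$ of size $s_{j+1}$, join it completely to the clique $B_1\cup\dots\cup B_j$, and let the successor carry $(B_1,\dots,B_j,A_{j+1})$. This completes the construction.

If the vertices are added one at a time, then the earlier neighbors of each vertex form a clique. So $H_0$ is chordal, and $H=H_0\vee K_\ell$ is chordal and $\ell$-connected.

Let $m_j$ be the number of nodes of level~$j$. From $m_1=1$ and $m_{j+1}=m_jq_j$ we get $m_js_{j-1}s_j=N$ for every~$j$. For $i\le j$, each edge between types $i$ and $j$ is created at exactly one node, which has level~$j$. By~\eqref{eq:sizes}, the number of such edges is exactly $N$ if $ij\in E(G)$. It is at most $N/t$ otherwise, also when $i=j$. There are $m_js_j\le N/t$ vertices of type~$j$.

Take an optimal fractional triangle transversal of~$G$. For $ij\in E(G)$, give every edge of $H$ between types $i$ and $j$ the weight of~$ij$, and give weight $1$ to all other edges of~$H$. This is a fractional triangle transversal of~$H$, so
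\[
\nu(H)\le N\tau^*(G)+\frac{k^2N}{t}+\frac{k\ell N}{t}+\ell^2\le N(\tau^*(G)+\eps).
\]

To bound $\tau(H)$, walk from the root to level~$k$, always moving to a uniformly random successor. Then choose $v_1,\dots,v_k$ uniformly and independently from the $k$ sets carried by the last node. Conditioned on the walk visiting a given node with tuple $(A_1,\dots,A_j)$, the tuple $(v_1,\dots,v_j)$ is uniform in $A_1\times\dots\times A_j$. This follows by downward induction on~$j$, because the products $B_1\times\dots\times B_j$ partition $A_1\times\dots\times A_j$ into parts of equal size, and these parts are equally likely. All nodes of level $j$ are also equally likely. Hence, for $ij\in E(G)$, the edge $v_iv_j$ is uniform among the $N$ edges between types $i$ and~$j$.

The edges $v_iv_j$ with $ij\in E(G)$ form a subgraph of $H$ isomorphic to~$G$. A triangle transversal $X$ of $H$ always contains at least $\tau(G)$ of them, and the expected number that it contains is at most $|X|/N$. Therefore $\tau(H)\ge N\tau(G)$.
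\end{proof}

We apply the lemma to the known graphs for which Krivelevich's inequality is nearly tight (see~\cite{HKT12}).

\begin{theorem}\label{thm:chordal}
For every $\ell$ and every $\eps>0$, there is an $\ell$-connected chordal graph $H$ with $\tau(H)>(2-\eps)\,\nu(H)$.
\end{theorem}

\begin{proof}
Let $0<\delta<1$. By a theorem of Erd\H{o}s~\cite{Erdos59}, for some $n$ there is a triangle-free graph $R$ on $n$ vertices whose independent sets have size at most~$\delta n$. Let $G$ be obtained from $R$ by adding a vertex $u$ adjacent to all others. Every triangle of $G$ contains~$u$, so weight $1/2$ on the edges at $u$ shows that $\tau^*(G)\le n/2$.

In a triangle transversal of $G$, an edge $xy$ of $R$ can be replaced by~$ux$, since $uxy$ is the only triangle containing it. So some minimum transversal consists of edges at~$u$, whose other ends cover all edges of~$R$. Thus $\tau(G)\ge(1-\delta)n$. Lemma~\ref{lem:chordal}, with $\delta n/2$ in place of~$\eps$, gives an $\ell$-connected chordal graph $H$ with $\tau(H)/\nu(H)\ge 2(1-\delta)/(1+\delta)$. This exceeds $2-\eps$ for small~$\delta$.
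\end{proof}

\subsection{A graph without chordal models}\label{sec:limit}

Chordal graphs are exactly the graphs with a tree decomposition whose bags are cliques. We show that Lemmas~\ref{lem:main} and~\ref{lem:holes} become false if $H$ is required to be chordal. In this sense, two cliques per bag are needed.

\begin{lemma}\label{lem:random}
There is a graph $G$, with each edge in exactly one triangle, such that every chordal graph containing $G$ as a spanning subgraph has a clique that contains two vertex-disjoint triangles of $G$.
\end{lemma}

\begin{proof}
Let $n$ be a large multiple of $24$ and let $C=16\cdot24^3$. Select each triple of $[n]$ independently with probability $C/n^2$. For three disjoint sets of size $n/24$, the expected number of selected triples meeting all three is $16n$. By Chernoff's inequality, this number is below $8n$ with probability at most~$e^{-2n}$, and there are at most $4^n$ choices of the sets.

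The expected number of pairs of selected triples sharing two vertices is at most~$C^2$. The expected number of sets of three selected triples that pairwise meet in single vertices, all three distinct, is at most~$C^3$. By Markov's inequality, with probability tending to~$1$ fewer than $n$ triples take part in these configurations. Fix an outcome in which this holds and all the counts above are at least~$8n$, and discard those triples. Let $G$ be the graph on $[n]$ formed by the triangles on the remaining triples. Then each edge of $G$ is in exactly one triangle, and any three disjoint sets of size $n/24$ are met by a common triangle.

Consider a chordal graph on $[n]$ containing~$G$. Every tree decomposition has a bag whose removal leaves only components of order at most $n/2$, so this chordal graph has a clique $K$ with that property. If $|K|<n/4$, then the components can be split into two groups with at least $n/4$ vertices each. No edge joins the groups, contrary to the choice of~$G$. So $K$ contains six disjoint sets of size $n/24$, and hence two vertex-disjoint triangles of~$G$.
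\end{proof}

\begin{proposition}\label{prop:limit}
Let $G$ be as in Lemma~\ref{lem:random}. If an $N$-multiple $M$ of $G$ is a spanning subgraph of a chordal graph $H$, then $|E(H)\setminus E(M)|\ge N$.
\end{proposition}

\begin{proof}
Order $V(H)$ so that the set $L(v)$ of later neighbors of each vertex $v$ is a clique. If $L(v)\neq\emptyset$, let $p(v)$ be its first vertex. Then $L(v)\setminus\{p(v)\}\subseteq L(p(v))$.

Fix a copy of~$G$. By Lemma~\ref{lem:random}, two vertex-disjoint triangles of this copy lie in a clique of~$H$. Let $v$ be the first of their six vertices, and let $T$ be the vertex set of the triangle that avoids~$v$. Then $T\subseteq L(v)$. Let $w$ be the last vertex of $H$ with $T\subseteq L(w)$. We have $p(w)\in T$, since otherwise $T\subseteq L(p(w))$. Write $T=\{p(w),a,b\}$. The edge $ab$ is in only one triangle of~$M$, so one of $wa$ and~$wb$, say~$wa$, is not in~$M$. Assign $wa$ to the copy.

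The edge $wa$ determines its earlier end~$w$, and hence the edge $p(w)a$ of~$M$, which determines the copy by~(M1). So the $N$ assigned edges are distinct.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

By Corollary~\ref{cor:perfect}, the supremum of $\tau/\nu$ over perfect graphs is the same as over all graphs, even under any fixed connectivity assumption. So any improvement of the general constant may be sought among stacked graphs, and any argument on tree decompositions that handles bags covered by two cliques settles the whole conjecture. Our models have very large cliques, so the reduction gives no new case of the conjecture when combined with the known results for small treewidth.

The chordal case remains open. Theorem~\ref{thm:chordal} shows that a proof cannot dispose of the highly connected chordal graphs by a bound with a constant below~$2$. Proposition~\ref{prop:limit} shows that the general conjecture cannot be reduced to this case by adding few edges to a multiple of an arbitrary graph, but it does not exclude a reduction of another kind. It would also be interesting to know whether the conjecture is equivalent to its restriction to weakly chordal graphs, or to comparability graphs.

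\end{document}
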